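\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathcal{P}(\R)}
\newcommand{\Ent}[1]{\operatorname{H}(#1\mid\mu)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ST}{\mathbb{ST}}
\newcommand{\oF}{\overline{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A sharp criterion for transportation-cost inequalities]{A sharp Muckenhoupt-type criterion for transportation-cost inequalities on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit necessary and sufficient condition for the strong transportation-cost inequality on the real line. It applies to every probability measure and to every symmetric cost which grows with the interval joining the two points. The cost need not be convex, nor quadratic near zero. The condition determines the best constant within a factor $8$, and this factor is optimal. For convex costs it takes the form of a Muckenhoupt-type integral. In particular, it characterizes the inequality $W_p^p\leq C\operatorname{H}$ for $p>2$.
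\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transportation-cost inequalities}
This paper determines which probability measures on $\R$ satisfy a transportation-cost inequality with a prescribed cost. We call \emph{monotone cost} a symmetric lower semi-continuous function $c:\R^2\to[0,+\infty]$ which vanishes on the diagonal and satisfies
\[
c(x',y')\leq c(x,y)\qquad\text{whenever } x\leq x'\leq y'\leq y.
\]
The basic example is $c(x,y)=\alpha(|x-y|)$, with $\alpha$ nondecreasing, left-continuous and $\alpha(0)=0$; we then speak of the cost $\alpha$. For $\nu,\beta$ in the set $\PR$ of Borel probability measures on $\R$, let
\[
\mathcal{T}_c(\nu,\beta)=\inf_\pi\iint c(x,y)\,\pi(dxdy),
\]
where $\pi$ runs over the couplings of $\nu$ and $\beta$. The relative entropy is $\Ent{\nu}=\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise. The measure $\mu$ satisfies the \emph{transportation-cost inequality} (TCI) with cost $c$ if
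\begin{equation}\label{TCI}
\forall\nu\in\PR,\qquad \mathcal{T}_c(\nu,\mu)\leq\Ent{\nu}.
\end{equation}
Such inequalities go back to K. Marton \cite{Mar86} and M. Talagrand \cite{Tal96}. The cost $r^p/C$ gives the inequality $W_p^p\leq C\operatorname{H}$, which for $p=2$ is Talagrand's inequality $\T_2$.

\subsection{Strong TCIs and concentration of measure}
In the terminology of \cite{Go07}, $\mu$ satisfies the \emph{strong TCI} with cost $c$ if
\begin{equation}\label{STCI}
\forall\nu,\beta\in\PR,\qquad \mathcal{T}_c(\nu,\beta)\leq\Ent{\nu}+\Ent{\beta}.
\end{equation}
This is the primal form of B. Maurey's property $(\tau)$ \cite{Mau91}. It tensorizes, and so yields dimension-free concentration for the product measures $\mu^n$. We put
\[
C(\mu,c)=\inf\{\kappa>0:\ \mu\text{ satisfies the strong TCI with cost }c/\kappa\},
\]
with $\inf\emptyset=+\infty$. We write $\T_\alpha(\lambda)$ and $\ST_\alpha(\lambda)$ for \eqref{TCI} and \eqref{STCI} with the cost $\alpha(\lambda|x-y|)$. These two inequalities are equivalent up to a factor $2$ in $\lambda$ (Proposition \ref{vs}).

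\subsection{Known characterizations on the real line}
For the Poincar\'e and the Logarithmic-Sobolev inequalities, explicit criteria are due to B. Muckenhoupt \cite{Muc72} and to S.G. Bobkov and F. G\"otze \cite{BG99}. P. Cattiaux and A. Guillin \cite{CG06} showed that $\T_2$ is strictly weaker than the Logarithmic-Sobolev inequality, so TCIs need a criterion of their own.

The first one was found by N. Gozlan \cite{Go07}. Let $X$ have law $\mu$ and median $m$, and set
\begin{equation}\label{K}
\begin{aligned}
K^+(\lambda)&=\sup_{x\geq m}\E\big[e^{\alpha(\lambda(X-x))}\mid X\geq x\big],\\
K^-(\lambda)&=\sup_{x\leq m}\E\big[e^{\alpha(\lambda(x-X))}\mid X\leq x\big].
\end{aligned}
\end{equation}
The main theorem of \cite{Go07} states that $\ST_\alpha(\lambda)$ holds for some $\lambda$ if and only if $K^\pm(\lambda)<\infty$ for some $\lambda$. It has two sets of assumptions:
\begin{itemize}
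\item $\mu$ has no atom, has full support, and the monotone map $T$ sending the symmetric exponential law onto $\mu$ is Lipschitz;
\item $\alpha$ is continuous, super-additive, and $\alpha(r)=r^2$ on $[0,1]$.
\end{itemize}
Gozlan later removed the assumptions on $\mu$ \cite{Go12}. If $\alpha$ is convex and $\alpha(r)=r^2$ on $[0,h]$, then $\T_\alpha(\lambda)$ holds for some $\lambda$ if and only if $\mu$ satisfies a Poincar\'e inequality and $|T(x)-T(y)|\leq A\,\alpha^{-1}(h^2+|x-y|)$ for some $A$. The best $\lambda$ is obtained up to factors depending on $h$. The same paper treats convex costs which vanish near $0$.

To our knowledge these are the most general explicit criteria in the literature; see the account in \cite{GMW26}. They leave out the costs $r^p$ with $p>2$, for which examples are given in \cite{BL00}, as well as general non-convex costs. In other directions, TCIs on metric spaces are characterized in \cite{GRS13} by another functional inequality, and weak TCIs on the line are characterized in \cite{GRSST18}.

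\subsection{Presentation of the results}
Throughout, $\mu\in\PR$ is arbitrary: it may be singular, have atoms, or have gaps in its support. We write
\[
F(x)=\mu(-\infty,x],\qquad \oF(y)=\mu[y,+\infty),
\]
\[
\Psi_s(a,b)=\log\Big(1+\frac sa\Big)+\log\Big(1+\frac sb\Big).
\]

\subsubsection{The main result}
For a compact interval $I=[u,v]$, put $c(I)=c(u,v)$. Given $x\leq y$ and $s>0$, an \emph{$s$-chain} from $x$ to $y$ is a finite sequence $I_1,\ldots,I_n$, $n\geq1$, of compact subintervals of $[x,y]$ such that
\[
x\in I_1,\qquad y\in I_n,\qquad \mu(I_k\cap I_{k+1})\geq s\quad(1\leq k<n).
\]
Let $D_s(x,y)$ be the infimum of $\sum_k c(I_k)$ over these chains, and define
\begin{equation}\label{B}
B(\mu,c)=\sup_{x<y,\ s>0}\ \frac{D_s(x,y)}{\Psi_s(F(x),\oF(y))}.
\end{equation}
Here, in \eqref{K} and below, suprema are restricted to points where the tails involved are positive, and $\sup\emptyset=0$. Our main result (Theorem \ref{main}) is that, for every $\mu$ and every monotone cost $c$,
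\[
B(\mu,c)\leq C(\mu,c)\leq 8\,B(\mu,c).
\]
Both constants $1$ and $8$ are optimal (Proposition \ref{optimal}).

Corollary \ref{median} restates this in the form used in \cite{Go07}. The Lipschitz assumption is replaced by a condition which is also necessary, and nothing is required of the cost near $0$.

\subsubsection{The particular case of convex costs}
For a convex $\alpha$, the infimum over chains can be replaced by an integral. Let $\alpha'$ be the left derivative of $\alpha$, with $\alpha'(0)=0$, and set
\[
r_s(u)=\inf\{r\geq0:\ \mu[u,u+r]\geq s\}\in[0,+\infty],
\]
\begin{equation}\label{M}
\begin{aligned}
M_s(x,y)&=\int_x^y\alpha'\big(\min(r_s(u),y-u)\big)\,du,\\
M(\mu,\alpha)&=\sup_{x<y,\ s>0}\ \frac{M_s(x,y)}{\Psi_s(F(x),\oF(y))}.
\end{aligned}
\end{equation}
Theorem \ref{convex} gives
\[
M(\mu,\alpha)\leq C(\mu,\alpha)\leq 8\,M(\mu,\alpha),
\]
again with optimal constants. If $\alpha(r)=r^2$ and $\mu$ has a positive continuous density $\rho$, the quotient in \eqref{M} tends, as $s\to0$, to
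\[
2\,\Big(\frac1{F(x)}+\frac1{\oF(y)}\Big)^{-1}\int_x^y\frac{du}{\rho(u)}.
\]
Up to the factor $2$, this is Muckenhoupt's quantity in the two-sided form of M.-F. Chen \cite{Chen11}. Large values of $s$ give a condition on the tails.

For $p>2$, the inequality $W_p^p\leq C\operatorname{H}$ can hold for singular measures. As an application, we show that the law of a number in $[0,1]$ with independent Bernoulli$(\theta)$ binary digits satisfies it if and only if $2^p\theta(1-\theta)\geq1$ (Proposition \ref{digits}).

The optimality of $1$ and $8$ concerns the strong TCI. For \eqref{TCI} with a cost $\alpha$, the same criteria apply after the loss described in Proposition \ref{vs}.

\subsubsection{About the method}
We do not transport an inequality from the exponential law, as is done in \cite{Go07}. We work with a pair $f\leq g$ of Kantorovich potentials and attach to each level $t$ the layer $\{f\leq t<g\}$. An $s$-chain limits the measure of the set of levels whose layer has mass less than $s$. A single real-variable lemma turns this information into property $(\tau)$.

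Cutting a test function along its levels is the idea behind V. Maz'ya's capacitary inequalities \cite{Maz85}. Level sets were also used by R. Lata{\l}a and J.O. Wojtaszczyk \cite{LW08} to deduce property $(\tau)$ from a comparison with the exponential law.

\tableofcontents

\section{Preliminary results}
From now on $c$ is a monotone cost. We denote by $q(\theta)=\min\{x:F(x)\geq\theta\}$, $0<\theta<1$, the quantile function of $\mu$. The quantities $B$, $C$ and $M$ are homogeneous of degree one in the cost. They are unchanged if $\mu$ and $c$ are both reflected through the origin; for $M$, this is seen from \eqref{rep} below.

\subsection{Comparison of the two inequalities}
The next statement is standard. Its convex case is in \cite{Go07}.

\begin{prop}\label{vs}
One has $\ST_\alpha(\lambda)\Rightarrow\T_\alpha(\lambda)\Rightarrow\ST_\alpha(\lambda/2)$. If $\alpha$ is convex, the TCI with cost $\alpha$ implies the strong TCI with cost $2\alpha(\cdot/2)$.
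\end{prop}

\begin{proof}
For the first implication, take $\beta=\mu$. For the others, glue a coupling of $(\nu,\mu)$ to a coupling of $(\mu,\beta)$. Then use $\alpha(\frac{r+r'}2)\leq\alpha(r)+\alpha(r')$, or $2\alpha(\frac{r+r'}2)\leq\alpha(r)+\alpha(r')$ in the convex case.
\end{proof}

\subsection{The dual form}
A pair $(f,g)$ of bounded Borel functions is \emph{admissible} if $f(x)-g(y)\leq c(x,y)$ for all $x,y$. In particular, $f\leq g$. Recall that for bounded $\varphi$,
\begin{equation}\label{gibbs}
\int\varphi\,d\nu-\Ent{\nu}\leq\log\int e^\varphi\,d\mu\leq\int(e^\varphi-1)\,d\mu,
\end{equation}
with equality on the left when $\nu$ is proportional to $e^\varphi\mu$. The following duality is classical \cite{BG99,Go07}.

\begin{prop}\label{dual}
The strong TCI with cost $c$ holds if and only if
\begin{equation}\label{tau}
\int e^f\,d\mu\cdot\int e^{-g}\,d\mu\leq1
\end{equation}
for all continuous admissible pairs. In that case, \eqref{tau} holds for all bounded Borel $f,g$ such that $f(x)-g(y)\leq c(x,y)$ for $x,y$ in the support of $\mu$.
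\end{prop}

\begin{proof}
By Kantorovich duality for lower semi-continuous costs \cite[Theorem 1.3]{Vil03}, $\mathcal{T}_c(\nu,\beta)$ is the supremum of $\int f\,d\nu-\int g\,d\beta$ over continuous admissible pairs. Hence \eqref{tau} and \eqref{gibbs} give \eqref{STCI}. Conversely, apply \eqref{STCI} with $\nu$ proportional to $e^f\mu$ and $\beta$ proportional to $e^{-g}\mu$.
\end{proof}

\subsection{Chains}

\begin{lem}\label{chains}
Let $s>0$.
\begin{enumerate}
\item If $x\leq x'\leq y'\leq y$, then $D_s(x',y')\leq D_s(x,y)\leq c(x,y)$.
\item If $x\leq u\leq v\leq z$ and $\mu[u,v]\geq s$, then
\[
D_s(x,z)\leq D_s(x,v)+c(u,z).
\]
\item Let $Z,W,A$ be a Borel partition of $\R$, and let $x<y$ with $x\in Z$, $y\in A$. If $\mu(W\cap[x,y])<s$, then every $s$-chain from $x$ to $y$ has an interval which meets both $Z$ and $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The single interval $[x,y]$ is a chain, which gives the second inequality. Given any chain from $x$ to $y$, let $I_k$ be its first interval containing $y'$. If $k>1$, the union of the earlier intervals is connected, contains $x$ and misses $y'$, so it lies in $[x,y')$. Thus $I_1,\ldots,I_{k-1},I_k\cap[x,y']$ is an $s$-chain from $x$ to $y'$, and it costs no more. The left endpoint is treated in the same way.

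(2) Let $I_n=[u',v]$ be the last interval of an $s$-chain from $x$ to $v$. If $u'\leq u$, then $I_n\cap[u,z]=[u,v]$. If $u'>u$, then $n\geq2$ and $I_n\cap[u,z]=I_n\supset I_{n-1}\cap I_n$. In both cases $[u,z]$ can be appended to the chain.

(3) For $1\leq k<n$, choose $z_k\in(I_k\cap I_{k+1})\setminus W$, and put $z_0=x$, $z_n=y$. For some $k$ we have $z_{k-1}\in Z$ and $z_k\in A$. Both points lie in $I_k$.
\end{proof}

\subsection{Application: a necessary condition}

\begin{prop}\label{necessary}
One has $B(\mu,c)\leq C(\mu,c)$.
\end{prop}

The bound for a chain made of one interval is the half-line case of \cite[Proposition 2.4]{LW08}.

\begin{proof}
By homogeneity, it suffices to assume the strong TCI with cost $c$ and to prove $B\leq1$. Fix $s>0$ and $x<y$ with $a=F(x)>0$ and $b=\oF(y)>0$. Let $D$ be a finite number with $0<D\leq D_s(x,y)$. We must show that $D\leq\Psi_s(a,b)$.

Put $f=g=0$ on $(-\infty,x]$ and, for $z>x$,
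\[
f(z)=\min(D,D_s(x,z)),\qquad g(z)=f(z+r_s(z)),
\]
where $f(+\infty)=D$. Both functions are nondecreasing with values in $[0,D]$, and $f=D$ on $[y,+\infty)$.

Let us check that $f(z)-g(u)\leq c(u,z)$. We may suppose $z>x$. If $u\leq x$, then $f(z)\leq c(x,z)\leq c(u,z)$. If $u>x$, let $v=u+r_s(u)$. For $z\leq v$ we have $f(z)\leq g(u)$. For $z>v$ we have $\mu[u,v]\geq s$, and Lemma \ref{chains}(2) applies. So $(f,g)$ is admissible.

Let $\sigma=\min(s,1-a-b)$ and $\ell=1-a-b-\sigma\geq0$. One has $q(\theta)\leq x$ for $\theta\leq a$ and $q(\theta)\geq y$ for $\theta>1-b$. If $a<\theta<a+\ell$, then $\sigma=s$ and $\mu[q(\theta),q(\theta+\sigma)]\geq s$, whence $g(q(\theta))\leq f(q(\theta+\sigma))$. It follows that
\begin{align*}
\int e^f\,d\mu&\geq a+\sigma+be^D+\int_a^{a+\ell}e^{g(q(\theta))}\,d\theta,\\
\int e^{-g}\,d\mu&\geq a+(b+\sigma)e^{-D}+\int_a^{a+\ell}e^{-g(q(\theta))}\,d\theta.
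\end{align*}
Write $P=(a+\sigma+be^D)(a+(b+\sigma)e^{-D})$. By \eqref{tau} and the Cauchy--Schwarz inequality, $\sqrt P+\ell\leq1$. Therefore
\[
0\geq P-(a+b+\sigma)^2=(1-e^{-D})\big(abe^D-(a+\sigma)(b+\sigma)\big).
\]
This gives $D\leq\Psi_\sigma(a,b)\leq\Psi_s(a,b)$.
\end{proof}

\section{The level set method}

\subsection{An inequality in an abstract setting}
Both of our upper bounds rest on the next lemma. In the applications, $t$ is a level, $w$ is the mass of a layer, and $u$ is the mass lying beyond that layer.

\begin{lem}\label{key}
Let $(\Omega,\mm)$ be a measure space of finite mass $L$, and let $t:\Omega\to[0,L]$ send $\mm$ to Lebesgue measure. Let $a>0$, and let $u,w:\Omega\to[0,1]$ be measurable, with $u\leq a$. Suppose that, for all $s>0$ and all $\omega$ with $u(\omega)>0$,
\begin{equation}\label{hyp}
\mm\{t<t(\omega),\ w<2s\}\leq\tfrac14\,\Psi_s(a,u(\omega)).
\end{equation}
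Then
\[
\int e^t u\,d\mm\leq\int e^{-t}(u+w)\,d\mm.
\]
\end{lem}

\begin{proof}
Fix $s>0$ and put
\[
E=\{(e^{2t}-1)u>s\},\qquad G=\{w\geq2s\},\qquad \tau=\tfrac12\log(1+s/a).
\]
The functions $N_E(T)=\mm(E\cap\{t<T\})$ and $N_G(T)=\mm(G\cap\{t<T\})$ are continuous and nondecreasing on $[0,+\infty)$. We claim that $N_E\leq2N_G$.

On $E$ we have $2t>\log(1+s/u)\geq2\tau$. So if $T=t(\omega)$ with $\omega\in E$, then $N_E(T)\leq T-\tau$, while \eqref{hyp} gives
\[
N_G(T)\geq T-\tfrac14(2\tau+2T)=\tfrac12(T-\tau).
\]
The claim thus holds on $t(E)$, and by continuity on its closure. For any $T$ with $N_E(T)>0$, let $T'=\sup\big(t(E)\cap[0,T)\big)$. Then $N_E(T)=N_E(T')\leq2N_G(T')\leq2N_G(T)$, which proves the claim.

Integrating against $e^{-T}\,dT$ on $(0,+\infty)$, we get $\int_Ee^{-t}\,d\mm\leq2\int_Ge^{-t}\,d\mm$. Integrating this over $s>0$ gives
\[
\int e^{-t}(e^{2t}-1)u\,d\mm\leq\int e^{-t}w\,d\mm.\qedhere
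\]
\end{proof}

\subsection{Thin layers on the real line}
For a general monotone cost, the hypothesis \eqref{hyp} will come from the following estimate.

\begin{lem}\label{thin}
Let $(f,g)$ be admissible, let $x<y$ and $s>0$, and put $W_t=\{f\leq t<g\}$. The set of levels $t$ such that
\[
g(x)\leq t<f(y)\qquad\text{and}\qquad\mu(W_t\cap[x,y])<s
\]
has Lebesgue measure at most $D_s(x,y)$.
\end{lem}

\begin{proof}
Fix an $s$-chain $I_1,\ldots,I_n$ from $x$ to $y$. For such a level $t$, apply Lemma \ref{chains}(3) to the partition $\{g\leq t\}$, $W_t$, $\{f>t\}$. It gives an index $k$ with $\inf_{I_k}g\leq t\leq\sup_{I_k}f$. Since $c$ is monotone, $\sup_{I_k}f-\inf_{I_k}g\leq c(I_k)$. So the levels in question are covered by intervals of total length at most $\sum_kc(I_k)$.
\end{proof}

\section{(Strong) TCI for convex costs}
In this section, $\alpha:\R^+\to\R^+$ is convex and $\alpha(0)=0$.

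\subsection{A measure on intervals}
Let $\alpha''$ be the measure on $[0,+\infty)$ defined by $\alpha''[0,r)=\alpha'(r)$. We equip the set of compact intervals $J=[u,u+h]$, $u\in\R$, $h\geq0$, with the measure $\mm=du\otimes\alpha''(dh)$. The intervals with a given left or right endpoint form an $\mm$-null set. Since $\mu[u,u+h]<s$ exactly when $h<r_s(u)$, we have for $x<y$
\begin{equation}\label{rep}
\begin{aligned}
\mm\{J\subset(x,y)\}&=\alpha(y-x),\\
\mm\{J\subset(x,y):\ \mu(J)<s\}&=M_s(x,y).
\end{aligned}
\end{equation}
The first identity is the classical representation behind the optimality of the monotone coupling; see \cite{CSS76}. We denote by $J^-$ and $J^+$ the open half-lines to the left and to the right of $J$.

\begin{lem}\label{family}
Suppose that $M(\mu,\alpha)\leq1/8$. Let $\J$ be a measurable family of intervals of finite $\mm$-measure, such that $\mu(J^+)\leq\mu(J^-)$ for all $J\in\J$. Define
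\[
f(x)=\mm\{J\in\J:x\in J^+\},\qquad g(x)=\mm\{J\in\J:x\in J\cup J^+\}.
\]
Then $\int(e^f-1)\,d\mu\leq\int(1-e^{-g})\,d\mu$.
\end{lem}

\begin{proof}
On $\Omega=\J$, put $t(J)=f(\max J)$, $u(J)=\mu(J^+)\leq\frac12$ and $w(J)=\mu(J)$. The function $f$ is the distribution function of $\max J$, and it is continuous. Hence $t$ sends $\mm|_\J$ to Lebesgue measure on $[0,\mm(\J)]$.

The set $\{J\in\J:x\in J^+\}$ is contained in $\{t\leq f(x)\}$ and has the same mass. So the integral of $e^t$ over it equals $e^{f(x)}-1$. On the other hand, the integral of $e^{-t}$ over any subset of $\J$ of mass $g(x)$ is at most $1-e^{-g(x)}$. By Fubini's theorem,
\[
\int(e^f-1)\,d\mu=\int_\J e^tu\,d\mm,\qquad \int(1-e^{-g})\,d\mu\geq\int_\J e^{-t}(u+w)\,d\mm.
\]
By Lemma \ref{key}, it remains to check \eqref{hyp} with $a=\frac12$.

Fix $s>0$ and $J_0\in\J$ with $b=u(J_0)>0$. Put $z=\max(b,\frac12-s)$, $x=q(z)$ and $y=\max J_0$, so that $F(x)\geq z$ and $\oF(y)\geq b$. Suppose that $J\in\J$ satisfies $t(J)<t(J_0)$ and $\mu(J)<2s$. Then $\max J<y$, and
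\[
\mu(J^-)\geq\mu(J^+)\geq b,\qquad \mu(J^-)\geq\tfrac12(1-\mu(J))>\tfrac12-s.
\]
Hence $\min J\geq x$. If such a $J$ exists, then $x<y$ and \eqref{rep} gives
\[
\mm\{J\in\J:\ t(J)<t(J_0),\ w(J)<2s\}\leq M_{2s}(x,y)\leq\tfrac18\Psi_{2s}(z,b).
\]
We conclude by showing that $\Psi_{2s}(z,b)\leq2\Psi_s(\frac12,b)$. With $\rho=s/(s+b)$, one has $(1+2s/b)/(1+s/b)^2=1-\rho^2$, so the inequality reads
\[
(1+2s/z)(1-\rho^2)\leq(1+2s)^2.
\]
If $b+s\geq\frac12$, then $z=b$ and $\rho\leq2s$, and the left side equals $(1+\rho)^2$. If $b+s<\frac12$, then $z=\frac12-s$ and $\rho>2s$, and the left side is at most $\frac{1+2s}{1-2s}(1-4s^2)=(1+2s)^2$.
\end{proof}

\subsection{Characterization for convex costs}

\begin{thm}\label{convex}
For every $\mu\in\PR$ and every convex $\alpha:\R^+\to\R^+$ with $\alpha(0)=0$,
\[
M(\mu,\alpha)\leq B(\mu,\alpha)\leq C(\mu,\alpha)\leq8\,M(\mu,\alpha).
\]
\end{thm}

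\begin{proof}
Let $I_1,\ldots,I_n$ be an $s$-chain from $x$ to $y$, and let $J\subset(x,y)$ with $\mu(J)<s$. By Lemma \ref{chains}(3), applied to the partition $J^-,J,J^+$, the interval $J$ lies in the interior of some $I_k$. By \eqref{rep}, $M_s(x,y)\leq\sum_k\alpha(|I_k|)$. Thus $M_s\leq D_s$ and $M\leq B$. The middle inequality is Proposition \ref{necessary}.

For the last inequality, we assume $M\leq1/8$ and prove \eqref{STCI}. Let $(X,Y)$ be the monotone coupling of $\nu$ and $\beta$. Then
\[
\mathbb{P}(X\in J^\pm,\ Y\in J^\mp)=\big(\nu(J^\pm)+\beta(J^\mp)-1\big)_+.
\]
Let $S=S(J)$ be the lighter side of $J$: $S=J^-$ if $\mu(J^-)\leq\mu(J^+)$, and $S=J^+$ otherwise. By \eqref{rep},
\begin{equation}\label{cost}
\E\,\alpha(|X-Y|)=\int\Big[\big(\nu(S)-\beta(S\cup J)\big)_++\big(\beta(S)-\nu(S\cup J)\big)_+\Big]\,d\mm(J).
\end{equation}

Fix $R>0$. Let $\J^\pm$ be the family of those $J\subset(-R,R)$ for which $S=J^\pm$ and $\nu(S)>\beta(S\cup J)$. Its mass is at most $\alpha(2R)$. Put
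\[
f^\pm(x)=\mm\{J\in\J^\pm:x\in S\},\qquad g^\pm(x)=\mm\{J\in\J^\pm:x\in S\cup J\}.
\]
We claim that $g^-g^+=0$. Let $J_1\in\J^-$ and $J_2\in\J^+$. The difference $\nu(-\infty,z]-\beta(-\infty,z]$ is positive for $z\in J_1$ and negative for $z\in J_2$, so the two intervals are disjoint. If $J_2$ were to the left of $J_1$, we would have
\[
\mu(J_1^-)\leq\mu(J_1^+)\leq\mu(J_2^+)<\mu(J_2^-)\leq\mu(J_1^-),
\]
which is absurd. So $J_1^-\cup J_1$ and $J_2\cup J_2^+$ are disjoint, and the claim follows. As $0\leq f^\pm\leq g^\pm$, we also have $f^-f^+=0$.

Apply Lemma \ref{family} to $\J^+$, apply its mirror image to $\J^-$, and add. For $f_1=f^-+f^+$ and $g_1=g^-+g^+$, we obtain
\begin{equation}\label{half}
\int(e^{f_1}-1)\,d\mu+\int(e^{-g_1}-1)\,d\mu\leq0.
\end{equation}
Exchanging $\nu$ and $\beta$ gives a second pair $(f_2,g_2)$ which satisfies \eqref{half}. The part of the integral \eqref{cost} coming from $J\subset(-R,R)$ equals
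\[
\int(f_1-g_2)\,d\nu+\int(f_2-g_1)\,d\beta.
\]
For $v,v'\geq0$ one has $e^{v-v'}-1\leq(e^v-1)+(e^{-v'}-1)$. So by \eqref{gibbs} and \eqref{half}, this quantity is at most $\Ent{\nu}+\Ent{\beta}$. Letting $R\to\infty$ ends the proof.
\end{proof}

Combining Theorem \ref{convex} with Proposition \ref{vs}, we get the following.

\begin{cor}\label{Tp}
Let $p\geq1$ and $\alpha(r)=r^p$. The best constant $C_p\in[0,+\infty]$ in the inequality $\mathcal{T}_\alpha(\nu,\mu)\leq C_p\Ent{\nu}$ satisfies $2^{1-p}M\leq C_p\leq8M$, where
\[
M=\sup_{x<y,\ s>0}\ \frac{1}{\Psi_s(F(x),\oF(y))}\int_x^yp\,\min(r_s(u),y-u)^{p-1}\,du.
\]
\end{cor}

\subsection{A family of singular measures}
For $0<\theta<1$, let $\mu_\theta$ be the law of $\sum_{k\geq1}2^{-k}\xi_k$, where the $\xi_k$ are independent Bernoulli$(\theta)$ variables. This measure has no atom, and it is singular unless $\theta=\frac12$.

\begin{prop}\label{digits}
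Let $p\geq1$. The constant $C_p$ of $\mu_\theta$ is finite if and only if $2^p\theta(1-\theta)\geq1$.
\end{prop}

\begin{proof}
Put $\kappa=1/(2^p\theta(1-\theta))$ and $\eta=\min(\theta,1-\theta)$. For a dyadic interval $I\subset[0,1]$ of length $2^{-n(I)}$, define $\pi(I)$ by
\[
|I|^p=\kappa^{n(I)}\,\mu_\theta(I)\,\pi(I).
\]
By the choice of $\kappa$, the function $\pi$ is additive under bisection, and $\pi([0,1])=1$. For $0<s<1$, let $\mathcal{Q}_s$ be the family of maximal dyadic intervals of mass at most $s$. It is a finite tiling of $[0,1]$ by at least two intervals, each of mass greater than $\eta s$.

Suppose that $\kappa\leq1$. Then $\sum_{I\in\mathcal{Q}_s}|I|^p\leq s$. The unions of two consecutive intervals of $\mathcal{Q}_s$ form an $\eta s$-chain from $0$ to $1$, of cost at most $2^ps$. By Lemma \ref{chains}(1), we get $D_\sigma(x,y)\leq\min(1,2^p\sigma/\eta)$ for all $\sigma>0$ and $0\leq x<y\leq1$. Since $\Psi_\sigma(F(x),\oF(y))\geq\log(1+\sigma)$, it follows that $M\leq B<\infty$.

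Suppose that $\kappa>1$. As $s\to0$, the number $n_s=\min_{I\in\mathcal{Q}_s}n(I)$ tends to infinity. In particular, for small $s$, the interval $I_0=[\frac14,\frac12]$ is tiled by members of $\mathcal{Q}_s$. By \eqref{rep},
\[
M_{2s}\big(\tfrac14,\tfrac12\big)\geq\sum_{I\in\mathcal{Q}_s,\ I\subset I_0}|I|^p\geq\eta s\,\kappa^{n_s}\pi(I_0).
\]
The corresponding denominator in \eqref{M} is $O(s)$, so $M=\infty$. In both cases we conclude by Corollary \ref{Tp}.
\end{proof}

\section{Characterization of strong TCI for all monotone costs}

\subsection{A one-sided inequality}
The potentials $f,g$ need not be monotone, and we must choose the level at which to split them. We use the \emph{depth}
\[
\delta(x)=\min(F(x),\oF(x)),\qquad\delta(A)=\sup_{x\in A}\delta(x),\qquad\delta(\emptyset)=0.
\]
The function $\delta$ is upper semi-continuous and tends to $0$ at $\pm\infty$. We shall also use the elementary bounds $\mu\{F\leq r\}\leq r$ and $\mu\{\oF\leq r\}\leq r$, valid for $r\geq0$.

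\begin{prop}\label{oneside}
Suppose that $B(\mu,c)\leq1/8$. Let $(f,g)$ be a continuous admissible pair such that $\delta\{g\leq0\}\geq\delta\{f>0\}$. Then
\[
\int(e^{f_+}-1)\,d\mu\leq\int(1-e^{-g_+})\,d\mu.
\]
\end{prop}

\begin{proof}
If $\delta\{g\leq0\}=0$, then $\{f>0\}$ is contained in the $\mu$-null set $\{\delta=0\}$, and there is nothing to prove. Otherwise, $\delta$ attains its maximum over the closed set $\{g\leq0\}$ at some point $x_0$. Both integrands vanish at $x_0$. By reflection, it suffices to prove the inequality with both integrals restricted to $(x_0,+\infty)$.

Let $a=F(x_0)>0$ and $L>\sup g_+$. For $t\in\Omega=(0,L)$, put
\[
A_t=\{f>t\}\cap(x_0,+\infty),\quad u(t)=\mu(A_t),\quad w(t)=\mu\big(W_t\cap(x_0,+\infty)\big),
\]
where $W_t=\{f\leq t<g\}$. By Fubini's theorem, the restricted inequality is
\[
\int_0^Le^tu(t)\,dt\leq\int_0^Le^{-t}(u(t)+w(t))\,dt.
\]
So it is enough to check the two hypotheses of Lemma \ref{key}.

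First, $u\leq a$. Indeed, every $y\in A_t$ satisfies $\delta(y)\leq\delta(x_0)\leq a$, and $\mu$-almost every $y>x_0$ satisfies $F(y)>a$. Hence $\oF\leq a$ almost everywhere on $A_t$, and $u(t)\leq\mu\{\oF\leq a\}\leq a$.

Next, let $T\in\Omega$ and $0<b<u(T)$. There is $y\in A_T$ with $\oF(y)>b$. For $0<t<T$ we have $g(x_0)\leq t<f(y)$, and in particular $x_0\notin W_t$. Lemma \ref{thin} gives
\[
\big|\{t\in(0,T):w(t)<2s\}\big|\leq D_{2s}(x_0,y)\leq\tfrac18\Psi_{2s}(a,b)\leq\tfrac14\Psi_s(a,b).
\]
Letting $b$ increase to $u(T)$, we obtain \eqref{hyp}.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{main}
For every $\mu\in\PR$ and every monotone cost $c$,
\[
B(\mu,c)\leq C(\mu,c)\leq8\,B(\mu,c).
\]
In particular, $\mu$ satisfies the strong TCI with some positive multiple of $c$ if and only if $B(\mu,c)<\infty$.
\end{thm}

\begin{proof}
In view of Propositions \ref{necessary} and \ref{dual}, it suffices to assume $B\leq1/8$ and to prove \eqref{tau} for a continuous admissible pair $(f,g)$.

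Consider the condition $\delta\{g\leq t\}\geq\delta\{f>t\}$. Its left side is nondecreasing in $t$ and its right side is nonincreasing. It fails for $t<\inf f$ and holds for $t\geq\sup g$. After subtracting the same constant from $f$ and $g$, we may assume that it holds for all $t>0$ and fails for all $t<0$.

For $t>0$, Proposition \ref{oneside} applies to $(f-t,g-t)$. For $t<0$, we have
\[
\delta\{f\geq t\}\geq\delta\{f>t\}>\delta\{g\leq t\}\geq\delta\{g<t\},
\]
so it applies to $(t-g,t-f)$, which is admissible because $c$ is symmetric. Letting $t\to0$ from each side, we get
\[
\int(e^{f_+}-1)\,d\mu\leq\int(1-e^{-g_+})\,d\mu,\qquad\int(e^{g_-}-1)\,d\mu\leq\int(1-e^{-f_-})\,d\mu.
\]
Now $e^\varphi-1=(e^{\varphi_+}-1)+(e^{-\varphi_-}-1)$ for every function $\varphi$. Adding the two inequalities therefore gives $\int e^f\,d\mu+\int e^{-g}\,d\mu\leq2$. The arithmetic-geometric mean inequality yields \eqref{tau}.
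\end{proof}

\begin{rem}
For non-convex costs, the monotone coupling need not achieve this bound, even up to a constant. Let $\mu$ be uniform on $[0,1]$ and $c(x,y)=\mathbf{1}_{|x-y|>h}$, with $0<h<\frac14$. On $[0,1]$ one has $D_s=0$ for $s<h$, and $D_s\leq1$ for all $s$. So $C(\mu,c)\leq8/\log(1+h)$, which is of order $1/h$.

Now let $\nu$ have density $1+4h$ on $[0,\frac12]$ and $1-4h$ on $(\frac12,1]$. Then $\Ent{\nu}\leq16h^2$. The monotone map from $\nu$ to $\mu$ moves $x$ by $4h\min(x,1-x)$, so it costs $\frac12$. This coupling thus requires a constant at least $1/(32h^2)$.
\end{rem}

\subsection{Optimality of the constants}

\begin{prop}\label{optimal}
The constants in Theorems \ref{convex} and \ref{main} are optimal.
\begin{enumerate}
\item For the standard Gaussian measure and $\alpha(r)=r^2$, one has $M=B=C=4$.
\item For $\alpha(r)=(r-1)_+$, there are finitely supported measures for which $C/B$, and hence $C/M$, is arbitrarily close to $8$.
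\end{enumerate}
\end{prop}

\begin{proof}
(1) The Gaussian measure satisfies the TCI with cost $r^2/2$ \cite{Tal96}, so $C\leq4$ by Proposition \ref{vs}. For $s=1$ we have $r_s\equiv+\infty$ and $M_1(-y,y)=4y^2$. Since $\Psi_1(F(-y),\oF(y))\sim y^2$ as $y\to\infty$, we get $M\geq4$.

(2) Fix $n\geq1$ and put $h=\sum_{j=1}^n1/j$. Let $Z$ be a random variable with values in $\{0,\ldots,n\}$ such that $\mathbb{P}(Z\geq j)=(j+1)^{-2}$ for $0\leq j\leq n$. For small $\ep>0$, define $\mu$ on $\{0,\ldots,2n\}$ by
\[
\mu\{2j\}=(1-\ep h)\,\mathbb{P}(Z=j)\quad(0\leq j\leq n),\qquad\mu\{2j-1\}=\ep/j\quad(1\leq j\leq n).
\]

\emph{Upper bound for $B$.} Only $0\leq x<y\leq2n$ matter. For $s\geq\sqrt\ep$, the quotient in \eqref{B} is at most $2n/\log(1+\sqrt\ep)$.

Let $s<\sqrt\ep$, with $\ep$ so small that all even atoms have mass greater than $\sqrt\ep$. Cutting $[x,y]$ at its interior atoms of mass at least $s$ produces an $s$-chain. The cost of an interval is at most the number of integers in its interior. So if $j\in\{0,\ldots,n\}$ is the largest integer with $2j-1<y$, then
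\[
D_s(x,y)\leq\#\{l\in\mathbb{N}:\ \ep/s<l\leq j\}\leq\Big(j+1-\frac\ep s\Big)_+\leq\frac{s(j+1)^2}{4\ep}.
\]
Moreover $\oF(y)\leq b:=(j+1)^{-2}+\ep h$, so the denominator in \eqref{B} is at least $\log(1+s/b)\geq s/(b+s)$. The quotient is therefore at most
\[
\frac1{4\ep}\Big(1+(n+1)^2(\ep h+\sqrt\ep)\Big).
\]
Together, the two cases give $\limsup_{\ep\to0}\ep B\leq\frac14$.

\emph{Lower bound for $C$.} On the support of $\mu$, let $f(z)=\lfloor z/2\rfloor$ and $g(z)=\lceil z/2\rceil$. The difference $f(z)-g(z')$ is at most the number of odd integers strictly between $z'$ and $z$, hence at most $\alpha(|z-z'|)$. One has $\int(g-f)\,d\mu=\ep h$, and both $f$ and $g$ have variance $\Var Z+O(\ep)$ under $\mu$. Thus, for fixed $\kappa>0$,
\[
\log\Big(\int e^{\ep f/\kappa}\,d\mu\cdot\int e^{-\ep g/\kappa}\,d\mu\Big)=\frac{\ep^2}{\kappa^2}(\Var Z-\kappa h)+O(\ep^3).
\]
If $\kappa<(\Var Z)/h$, this is positive for small $\ep$, and Proposition \ref{dual} gives $C\geq\kappa/\ep$.

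We have shown that $\liminf_{\ep\to0}C/B\geq4(\Var Z)/h$. Finally, $0\leq\E Z\leq1$ and
\[
\E Z^2=\sum_{j=1}^n\frac{2j-1}{(j+1)^2}=2h+O(1).
\]
So $4(\Var Z)/h\to8$ as $n\to\infty$.
\end{proof}

\subsection{A criterion in terms of the median}
We end by putting Theorem \ref{main} in the form of the main theorem of \cite{Go07}. Let $m$ be a median of $\mu$, and let $D^\lambda_s$ denote $D_s$ for the cost $\alpha(\lambda\,\cdot)$. Next to the quantities $K^\pm$ of \eqref{K}, define
\begin{align*}
L^+(\lambda)&=\sup\Big\{\frac{\oF(y)}s\,D_s^\lambda(m,y):\ y>m,\ 0<s\leq\oF(y)\Big\},\\
L^-(\lambda)&=\sup\Big\{\frac{F(x)}s\,D_s^\lambda(x,m):\ x<m,\ 0<s\leq F(x)\Big\}.
\end{align*}

\begin{cor}\label{median}
Let $\mu\in\PR$, and let $\alpha:\R^+\to\R^+$ be continuous and super-additive. The following are equivalent.
\begin{enumerate}
\item $\mu$ satisfies $\T_\alpha(\lambda)$ for some $\lambda>0$.
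\item $\mu$ satisfies $\ST_\alpha(\lambda)$ for some $\lambda>0$.
\item $K^\pm(\lambda)$ and $L^\pm(\lambda)$ are finite for some $\lambda>0$.
\end{enumerate}
\end{cor}

\begin{proof}
The first two statements are equivalent by Proposition \ref{vs}.

$[(2)\Rightarrow(3)]$ By Proposition \ref{necessary}, $D^\lambda_s(m,y)\leq2s+s/\oF(y)$, so $L^+(\lambda)\leq3$. The bound on $K^+$ follows the argument of \cite{Mau91,Go07}. For $x\geq m$, apply \eqref{tau} to $f(z)=\min\big(n,\alpha(\lambda(z-x)_+)\big)$ and $g=n\mathbf{1}_{(x,+\infty)}$, and let $n\to\infty$. This gives
\[
\int_{[x,+\infty)}\big(e^{\alpha(\lambda(z-x))}-1\big)\,d\mu(z)\leq\frac1{F(x)}-1\leq2\oF(x).
\]
Hence $K^+(\lambda)\leq3$. The left tail is symmetric.

$[(3)\Rightarrow(2)]$ For $x\leq z\leq y$, we have
\begin{equation}\label{glue}
D_s^{\lambda/2}(x,y)\leq D_s^\lambda(x,z)+D_s^\lambda(z,y).
\end{equation}
To see this, merge the last interval of a chain from $x$ to $z$ with the first interval of a chain from $z$ to $y$, and use $\alpha(\frac{r+r'}2)\leq\alpha(r)+\alpha(r')$.

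Let $N\geq1$ bound the four quantities in (3). We claim that for $y>m$ with $b=\oF(y)>0$, and all $s>0$,
\begin{equation}\label{side}
D_s^{\lambda/2}(m,y)\leq4N\log(1+s/b).
\end{equation}
For $s\leq b$, this follows from $L^+(\lambda)\leq N$. For $s>b$, let $z=\inf\{x\geq m:\oF(x)<s\}$. Either $z=m$, or $\oF(z)\geq s$ by left-continuity. In both cases $z<y$ and $D_s^\lambda(m,z)\leq N$. For $z<x\leq y$, Markov's inequality gives $be^{\alpha(\lambda(y-x))}\leq N\oF(x)\leq Ns$. Letting $x\to z$, we get $D_s^\lambda(z,y)\leq\log(Ns/b)$. By \eqref{glue}, $D_s^{\lambda/2}(m,y)\leq2N+\log(s/b)$, which implies \eqref{side}.

The same bound holds to the left of $m$. By \eqref{glue} and Lemma \ref{chains}(1), the cost $\alpha(\lambda\,\cdot/4)$ has $B\leq4N$, and so $C\leq32N$ by Theorem \ref{main}. Choose an integer $k>32N$. Super-additivity gives $\alpha(r/k)\leq\alpha(r)/k$, so $\mu$ satisfies $\ST_\alpha(\lambda/(4k))$.
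\end{proof}

\begin{rem}
Under the assumptions of \cite{Go07}, the condition on $L^\pm$ holds automatically for small $\lambda$, so Corollary \ref{median} contains the main theorem of that paper. Indeed, if the map $T$ is $\Lambda$-Lipschitz, then $q'(\theta)\leq\Lambda/(1-\theta)$ almost everywhere on $[\frac12,1)$. Let $y>m$ and $s\leq b=\oF(y)$. Cover $[\frac12,1-b]$ by the intervals $[\frac12+ks,\frac12+(k+2)s]$, $k=0,1,\ldots$, stopping at the first one which reaches $1-b$ and truncating it there. Their images under $q$ form an $s$-chain from $m$ to $y$, made of intervals of length at most $2\Lambda$. Take $\lambda\leq1/(2\Lambda)$. Since $\alpha(r)=r^2$ on $[0,1]$, the Cauchy--Schwarz inequality gives
\[
D_s^\lambda(m,y)\leq4\lambda^2s\int_{1/2}^{1-b}q'(\theta)^2\,d\theta\leq\frac sb.
\]
Thus $L^+(\lambda)\leq1$, and likewise $L^-(\lambda)\leq1$.
\end{rem}

\begin{thebibliography}{99}

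\bibitem{BG99}
S.G. Bobkov and F. G\"otze.
Exponential integrability and transportation cost related to logarithmic Sobolev inequalities.
\emph{J. Funct. Anal.}, 163:1--28, 1999.

\bibitem{BL00}
S.G. Bobkov and M. Ledoux.
From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities.
\emph{Geom. Funct. Anal.}, 10:1028--1052, 2000.

\bibitem{CSS76}
S. Cambanis, G. Simons, and W. Stout.
Inequalities for $Ek(X,Y)$ when the marginals are fixed.
\emph{Z. Wahrsch. Verw. Gebiete}, 36:285--294, 1976.

\bibitem{CG06}
P. Cattiaux and A. Guillin.
On quadratic transportation cost inequalities.
\emph{J. Math. Pures Appl.}, 86, 2006.

\bibitem{Chen11}
M.-F. Chen.
Basic estimates of stability rate for one-dimensional diffusions.
arXiv:1111.6659, 2011.

\bibitem{Go07}
N. Gozlan.
Characterization of Talagrand's like transportation-cost inequalities on the real line.
\emph{J. Funct. Anal.}, 250:400--425, 2007. arXiv:math/0608241.

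\bibitem{Go12}
N. Gozlan.
Transport-entropy inequalities on the line.
\emph{Electron. J. Probab.}, 17(49):1--18, 2012.

\bibitem{GMW26}
N. Gozlan, H. Malamut, and I. Waldspurger.
Functional inequalities along Wasserstein geodesics.
arXiv:2609.39252, 2026.

\bibitem{GRS13}
N. Gozlan, C. Roberto, and P.-M. Samson.
Characterization of Talagrand's transport-entropy inequalities in metric spaces.
\emph{Ann. Probab.}, 41:3112--3139, 2013.

\bibitem{GRSST18}
N. Gozlan, C. Roberto, P.-M. Samson, Y. Shu, and P. Tetali.
Characterization of a class of weak transport-entropy inequalities on the line.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:1667--1693, 2018.

\bibitem{LW08}
R. Lata{\l}a and J.O. Wojtaszczyk.
On the infimum convolution inequality.
\emph{Studia Math.}, 189:147--187, 2008.

\bibitem{Mar86}
K. Marton.
A simple proof of the blowing-up lemma.
\emph{IEEE Trans. Inform. Theory}, 32:445--446, 1986.

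\bibitem{Mau91}
B. Maurey.
Some deviation inequalities.
\emph{Geom. Funct. Anal.}, 1:188--197, 1991.

\bibitem{Maz85}
V.G. Maz'ya.
\emph{Sobolev Spaces}.
Springer, Berlin, 1985.

\bibitem{Muc72}
B. Muckenhoupt.
Hardy's inequality with weights.
\emph{Studia Math.}, 44:31--38, 1972.

\bibitem{Tal96}
M. Talagrand.
Transportation cost for Gaussian and other product measures.
\emph{Geom. Funct. Anal.}, 6:587--600, 1996.

\bibitem{Vil03}
C. Villani.
\emph{Topics in Optimal Transportation}.
Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
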